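\documentclass{article}
\usepackage{amssymb,amsmath}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\d{\partial}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\Ext}{Ext}

\newenvironment{claim}[1]
 {\par\medskip\noindent{\bf #1}\ \it}{\par\medskip}
\newenvironment{demo}[1]
 {\par\medskip\noindent{\it #1}\ }{\quad$\square$\par\medskip}

\begin{document}

\title{The optimal growth of the degree \\
       of a spheroid's homotopy class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $d(n)$ be the least $r$ with the following property: for every simply
connected space $X$ and every finite open cover of $I^n$, the class
$[a]\in\pi_n(X)$ of a spheroid $a$ is a sum of terms, each depending only
on the restriction of $a$ to $r$ members of the cover. We show that
$$
2^{n/2-1}\le d(n)\le\min(2^{n-2},\,2^{n/2+3}).
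$$
If the primes below $p$ are inverted, the order of growth becomes
$p^{n/(2p-2)}$, and the value is $n-1$ exactly when $n<2p$. Podkorytov had
obtained the upper bound $(n-1)!$, with 2 inverted and for spaces with
finitely generated homotopy groups.
\end{abstract}


\section*{1. Introduction}

For a pointed space $X$, write $\Pi_n(X)$ for the set of
\textit{$n$--spheroids}, that is, maps $a\colon(I^n,\d I^n)\to(X,*)$. If
$E\subset I^n$ is open, $\Pi(E,X)$ stands for the set of maps
$(E,E\cap\d I^n)\to(X,*)$. Given a cover $\Gamma$, the unions of $r$ or
fewer of its members form the set $\Gamma(r)$. Let $L$ be an abelian group.
Following Podkorytov \cite{P1}, we say that a functional
$f\colon\Pi_n(X)\to L$ has \textit{degree} at most $r$ if every finite open
cover $\Gamma$ of $I^n$ admits functions $f_E\colon\Pi(E,X)\to L$ with
$$
f(a)=\sum_{E\in\Gamma(r)}f_E(a|_E),\qquad a\in\Pi_n(X).
$$
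For a subring $R\subset\Q$ and $n\ge2$, consider the functional
$$
q_R\colon\Pi_n(X)\to\pi_n(X)\otimes R,\qquad q_R(a)=[a]\otimes1,
$$
and let $d_R(n)$ be the supremum of $\deg q_R$ over all simply connected $X$.

The main theorem of \cite{P1} says that $\deg q_{\Z[1/2]}\le(n-1)!$ if $X$
is simply connected with finitely generated homotopy groups. That paper also
gives the lower bound $n-1$, and suggests that both the inversion of 2 and
the factorial might be unnecessary. In \cite{P2}, an integral formula of a
similar kind, with $r$ depending only on $n$, is obtained for each finite set
of spheroids. In the stable range, the order of a homotopy invariant (a close
relative of the degree) is expressed in \cite{P3} through the Curtis
filtration, whose length is at most exponential in the stem. The idea of
using the lower central series comes from that work. For more general sources
and targets, invariants of finite degree separate homotopy classes, but there
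need be no uniform bound \cite{P4}.

Our results determine the growth of $d_R(n)$ for every $R$.

\begin{claim}{1.1. Theorem.}
For all $n\ge2$,
$$
2^{n/2-1}\le d_\Z(n)\le\min(2^{n-2},\,2^{n/2+3}).
$$
For $n\le6$, $d_\Z(n)=2^{n-2}$.
\end{claim}

\begin{claim}{1.2. Theorem.}
We have $d_\Q(n)=n-1$. If $R\ne\Q$ and $p$ is the least prime not invertible
in $R$, then

(a) $c\,p^{n/(2p-2)}\le d_R(n)\le C\,p^{n/(2p-2)}$, where $c,C>0$ depend only
on $p$;

(b) $d_R(n)=n-1$ if and only if $n<2p$.
\end{claim}

Thus neither the inversion of 2 nor finite generation is needed. The
factorial cannot simply be erased: in the setting of \cite{P1}, the true
order of growth is $3^{n/4}$. All our lower bounds hold already for
$X=S^2\vee S^2$. We do not find the exact value of $d_\Z(n)$ for $n\ge7$;
the two bounds differ by a factor of at most 16.

In Section~2 we show that the image of $[a]$ in the class $r$ nilpotent
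quotient of the loop group has degree at most $r$. This gives the bound
$2^{n-2}$. To halve the exponent, we transfer the Adams vanishing line
(Section~3) to all simply connected spaces, climbing the Goodwillie tower in
blocks of doubling length (Section~4). The lower bounds come from Ramsey's
theorem and the Adams self-maps (Section~5).

\paragraph*{Conventions and notation.}
Throughout, $m=n-1$. We do not distinguish a simplicial set from its
realization. A space or spectrum is \textit{$c$--connective} if its $\pi_i$
vanish for $i<c$. For a prime $p$, we put $\nu=2p-2$, and ``at $p$'' means
``after localization at $p$''.

The lower central series is denoted $\gamma_1\supset\gamma_2\supset\dots$.
For a connected pointed simplicial set $U$, $JU\subset FU$ are the free
simplicial monoid and group on $U$, with the basepoint as unit. Both are
models of $\Omega\Sigma U$. For a simply connected space $Y$, let $G(Y)$ be
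the Kan loop group of the complex of singular simplices whose 1--skeleton
goes to the basepoint. Put $G_w(Y)=\gamma_wG(Y)$. Then
$G(Y)\simeq\Omega Y$ and $G_w(\Sigma U)\simeq\gamma_wFU$ naturally. See
\cite{C2} for these constructions. We use \textit{Curtis' theorem}
(\cite{C1}; see also \cite{IRS}): if a free simplicial group $G$ is
$k$--connected, $k\ge0$, then $\gamma_wG$ is
$(k+\lceil\log_2w\rceil)$--connected.


\section*{2. Passing to a nilpotent quotient}

The goal here is Proposition~2.2, from which all our upper bounds derive.

\subsection*{2.A. A polynomial retraction}

For $t\in\{0,1\}^k$ and $S\subset\{1,\dots,k\}$, put $t_S=\prod_{i\in S}t_i$.
A function from $\{0,1\}^k$ to an abelian group is a \textit{polynomial of
degree $\le r$} if it has the form $\sum_{|S|\le r}t_Sc_S$. The next lemma is
a form of the classical polynomiality of Mal'cev coordinates.

\begin{claim}{2.1. Lemma.}
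Let $H=H_1\supset H_2\supset\dots$ be groups with
$[H_s,H_{s'}]\subset H_{s+s'}$ and $H_{r+1}=1$. Suppose $H_s/H_{s+1}$ is free
abelian for $s<r$. Then there is a function $\phi\colon H\to H_r$, identical
on $H_r$, such that $t\mapsto\phi(g_1^{t_1}\cdots g_k^{t_k})$ is a polynomial
of degree $\le r$ for any $g_1,\dots,g_k\in H$.
\end{claim}

\begin{demo}{Proof.}
For $s<r$, choose a linearly ordered family $x_{s\lambda}\in H_s$ lifting a
basis of $H_s/H_{s+1}$. Every $g\in H$ is uniquely a finite product
$$
g=\prod_\lambda x_{1\lambda}^{e_{1\lambda}}\cdots
  \prod_\lambda x_{r-1,\lambda}^{e_{r-1,\lambda}}\cdot z,\qquad z\in H_r.
$$
Put $\phi(g)=z$.

Let $\mathcal P_s$ be the group of functions $\{0,1\}^k\to H$ generated by
the functions $g^{t_S}$ with $g\in H_{\max(s,|S|)}$. The identity
$[g^{t_S},h^{t_{S'}}]=[g,h]^{t_{S\cup S'}}$ shows that $\mathcal P_s$ is
normal in $\mathcal P_1$ and $\mathcal P_s/\mathcal P_{s+1}$ is abelian. For
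$s<r$, this quotient is generated by the $x_{s\lambda}^{t_S}$ with
$|S|\le s$. So every element of $\mathcal P_s$ is a product
$\prod_\lambda x_{s\lambda}^{e_\lambda(t)}$ times an element of
$\mathcal P_{s+1}$. Applying this for $s=1,\dots,r-1$, we find that
$\phi\circ u\in\mathcal P_r$ for all $u\in\mathcal P_1$. The elements of
$\mathcal P_r$ are polynomials of degree $\le r$, and
$g_1^{t_1}\cdots g_k^{t_k}\in\mathcal P_1$.
\end{demo}

\subsection*{2.B. A sum formula}

\begin{claim}{2.2. Proposition.}
Let $X$ be simply connected, $r\ge1$, and $N=G(X)/G_{r+1}(X)$. Then the
composite functional
$$
\Pi_n(X)\to\pi_n(X)=\pi_m(G(X))\to\pi_m(N)
$$
has degree at most $r$.
\end{claim}

\begin{demo}{Proof.}
Let $H$ be the quotient of the group $N_m$ by the normal subgroup of Moore
boundaries. The simplices with trivial faces give the subgroup
$\pi=\pi_m(N)\subset H$. For $s\le r$, let $H_s$ consist of the classes of
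simplices all of whose faces lie in $\gamma_sN_{m-1}$. For $s>r$, put
$H_s=1$. The groups $H_s/H_{s+1}$ ($s<r$) and $H_r/\pi$ embed in finite
powers of lower central quotients of a free group. Hence they are free
abelian.

We check that $[H_s,H_{s'}]\subset H_{s+s'}$. This is clear if $s+s'\le r$.
It is also clear if $m=1$, when $H=\pi$ is abelian. Suppose that $m\ge2$,
$s+s'>r$, and $x,y\in N_m$ represent elements of $H_s$, $H_{s'}$. Then
$(u,v)\mapsto[x(u),y(v)]$ is a map of pairs
$$
(\Delta^m\times\Delta^m,\ \d\Delta^m\times\d\Delta^m)\to(N,1).
$$
The $m$th homotopy group of the first pair is
$\pi_{m-1}(\d\Delta^m\times\d\Delta^m)$. In it, the class of the diagonal is
the sum of the classes of $\Delta^m\times v_0$ and $v_0\times\Delta^m$, where
$v_0$ is a vertex. Our map is constant on these two discs because $N_0=1$.
So $[x,y]$ is trivial in $\pi$, as required.

In particular, $H_r$ is abelian, and it retracts homomorphically onto $\pi$.
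Composing this retraction with the function of Lemma~2.1, we get a function
$\psi\colon G(X)_m\to\pi$. It sends each simplex with trivial faces to its
class, and
\begin{equation}\label{poly}
\psi(g_1^{t_1}\cdots g_k^{t_k})=\sum_{|S|\le r}t_Sc_S .
\end{equation}
By M\"obius inversion, $c_S$ depends only on the $g_i$ with $i\in S$.

Now take a finite open cover $\Gamma$. Choose an ordered triangulation $K$ of
$I^n$ with each simplex contained in a member of $\Gamma$. Let $\bar K$ be
obtained by collapsing the boundary and all the vertices to one point. Fix a
simplicial deformation retraction of the singular complex of $X$ onto the
subcomplex used to define $G(X)$. A spheroid $a$ then induces a homomorphism
from the Kan loop group of $\bar K$ to $G(X)$. The image of each generator
depends only on the restriction of $a$ to one simplex of $K$.

Represent the class of the projection $I^n\to\bar K$ by a fixed
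$m$--simplex, with trivial faces, of the loop group of $\bar K$. This simplex
is a word in the generators. So $[a]$ is represented by a product
$g_1(a)\cdots g_k(a)$, where each factor depends only on the restriction of
$a$ to one member of $\Gamma$. Formula \eqref{poly} at $t=(1,\dots,1)$ is the
required decomposition.
\end{demo}

\begin{claim}{2.3. Corollary.}
$d_R(n)\le d_\Z(n)\le2^{n-2}$.
\end{claim}

\begin{demo}{Proof.}
Composition with a homomorphism does not raise the degree. For $r=2^{n-2}$,
the group $G_{r+1}(X)$ is $m$--connected by Curtis' theorem. So
$\pi_m(G(X))\to\pi_m(N)$ is an isomorphism.
\end{demo}


\section*{3. Stabilizing the lower central series}

This section leads to Lemma~3.3, an integral version of the Adams vanishing
line.

\subsection*{3.A. The spectra $T_a$}

A functor $\Theta$ from pointed sets to pointed sets with $\Theta(*)=*$,
applied degreewise to the simplicial spheres, gives a spectrum $\lin\Theta$.
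This construction preserves finite products and turns short exact sequences
of group-valued functors into cofibre sequences. Put
$$
T_a=\lin(\gamma_aF).
$$
Then $T_1$ is the sphere spectrum and $T_2$ is the fibre of the Hurewicz map
$T_1\to H\Z$. By Curtis' theorem, $T_a$ is
$\lceil\log_2a\rceil$--connective. The functor
$L^a=\gamma_aF/\gamma_{a+1}F$ is the $a$th Lie power of the abelianization of
$F$. So $T_a/T_{a+1}=\lin L^a$ is a generalized Eilenberg--Mac\,Lane spectrum
of finite type.

\begin{claim}{3.1. Lemma {\rm(cf. \cite{DP})}.}
For $a\ge2$, the homotopy groups of $T_a$ are finite. If
$p^{k-1}<a\le p^k$, then $T_{p^k}\to T_a$ is an equivalence at $p$. For
$k\ge1$, the spectrum $M_k=\lin L^{p^k}$ is a wedge of suspensions of
$H\F_p$.
\end{claim}

\begin{demo}{Proof.}
Take $0<i<a$. For a free abelian group $A$, compose the diagonal
$L^a(A)\to L^a(A\oplus A)$, the projection to the summand of bidegree
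$(i,a-i)$, and the codiagonal. The result is multiplication by $\binom ai$.
On $K(\Z,c)$, that summand is $2c$--connective by the Eilenberg--Zilber
theorem, so its spectrum is trivial. Thus $\pi_*(\lin L^a)$ is killed by the
greatest common divisor of the $\binom ai$. This divisor is $p$ if $a$ is a
power of a prime $p$, and 1 otherwise. All three assertions follow.
\end{demo}

\subsection*{3.B. Comparison with an Adams resolution}

Fix $p$. Let $\gamma^p_w$ be the mod $p$ (Zassenhaus) lower central series.
The functors $\mathcal L^w=\gamma^p_wF/\gamma^p_{w+1}F$ are the components of
the free restricted Lie algebra over $\F_p$. Put
$\tilde T_k=\lin(\gamma^p_{p^k}F)$ and $\Lambda_k=\lin\mathcal L^{p^k}$. We
use the following results of \cite{six}.

(i) The tower $\tilde T_k$ is a mod $p$ Adams resolution of the sphere, with
$\tilde T_k/\tilde T_{k+1}\simeq\Lambda_k$. In particular, the maps
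$\tilde T_{k+1}\to\tilde T_k$ are zero on mod $p$ homology.

(ii) The admissible words of length $k$ in the lambda algebra form a basis of
$\pi_*(\Lambda_k)$. One generator of this algebra has degree 0, and the
others have degree at least $2p-3$. The generator of degree 0 may be appended
to any admissible word, and in an admissible word it can be followed only by
itself.

\begin{claim}{3.2. Lemma.}
The map $T_{p^{k+1}}\to T_{p^k}$ is zero on mod $p$ homology. The spectrum
$T_{p^k}$ is $(2p-3)k$--connective at $p$.
\end{claim}

\begin{demo}{Proof.}
The iterated $p$th powers of a basis of the free Lie algebra form a basis of
the free restricted one, and the $p$th power is additive modulo Lie elements.
So, for $k\ge1$, we have a natural bijection
$$
(L^{p^k}/p)\times\mathcal L^{p^{k-1}}\to\mathcal L^{p^k},\qquad
(x,y)\mapsto x+y^{[p]}.
$$
It gives an equivalence
\begin{equation}\label{split}
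M_k/p\vee\Lambda_{k-1}\simeq\Lambda_k .
\end{equation}
This also holds for $k=0$, with $M_0=H\Z$ and $\Lambda_{-1}=*$. By (ii), the
groups $\pi_t(\Lambda_k)$ and $\pi_t(\Lambda_{k-1})$ have the same finite
dimension for $t<(2p-3)k$. Hence $M_k$ is $(2p-3)k$--connective, and the
second assertion follows.

Put $\tilde T_{-1}=\tilde T_0$. The natural function $g\mapsto g^p$ induces
maps $\tilde T_{k-1}\to\tilde T_k$; let $C_k$ be their cofibres. On
$T_{p^k}$, it induces multiplication by $p$. The inclusions
$\gamma_{p^k}\subset\gamma^p_{p^k}\subset\gamma^p_{p^{k-1}}$ therefore give a
map of towers $T_{p^k}/p\to C_k$, which is the identity for $k=0$. On the
$k$th layers, it is the map from $M_k/p$ to the cofibre of
$\Lambda_{k-1}\to\Lambda_k$, an equivalence by \eqref{split}. By induction,
$T_{p^k}/p\simeq C_k$ for all $k$.

The map $T_{p^k}\to T_{p^k}/p\simeq C_k$ is injective on mod $p$ homology and
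factors through $\tilde T_k$. So $T_{p^k}\to\tilde T_k$ is injective on mod
$p$ homology. Now (i) gives the first assertion.
\end{demo}

Let $\mathcal A$ be the mod $p$ Steenrod algebra and $\beta$ the Bockstein.
The \textit{vanishing theorem} of Adams \cite{A1} ($p=2$) and Liulevicius
\cite{L} ($p$ odd) contains the following statement. Suppose that an
$\mathcal A$--module $B$ is zero in degrees below $l$ and free over the
exterior algebra on $\beta$. Then
$$
\Ext_{\mathcal A}^{s,s+t}(B,\F_p)=0\quad\text{for }t<l+\nu s-2.
$$
If $p=2$ and $s\ge4$, this group also vanishes for $t<l+8$.

\begin{claim}{3.3. Lemma.}
Let $E$ be a $0$--connective spectrum and $k\ge1$. Then
$$
\pi_t(T_{p^k}\wedge E)\to\pi_t(T_{p^{k-1}}\wedge E)
$$
is zero at $p$ for $t<\nu k-3$. If $p=2$ and $k=5$, it is zero at $2$ for
$t\le8$.
\end{claim}

\begin{demo}{Proof.}
Work at $p$. By passing to filtered colimits, we may assume $E$ finite. For
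$k=1$, the source is zero by Lemma~3.2. Let $k\ge2$.

By Lemmas 3.1 and 3.2, the spectra $E_i=T_{p^i}\wedge E$, $i\ge1$, form an
Adams resolution of $T_2\wedge E$, with $E_i$ in filtration $i-1$. The
cohomology of $T_2$ is the desuspension of the positive part of
$\mathcal A/\mathcal A\beta$. It starts in degree $\nu-1$ and is free over
the exterior algebra on $\beta$, as in \cite{A1,L}. So the vanishing theorem
applies to $H^*(T_2\wedge E;\F_p)$ with $l=\nu-1$. Under our assumptions on
$t$, the second page of the spectral sequence is zero in stem $t$ and
filtrations $\ge k-1$.

Take $i\ge k$ and $x\in\pi_t(E_i)$. The image of $x$ in $\pi_t(E_i/E_{i+1})$
is a cycle for the first differential, hence the boundary of some
$y\in\pi_{t+1}(E_{i-1}/E_i)$. Then $x-\d y$ lifts to $E_{i+1}$ and has the
same image in $\pi_t(E_{i-1})$ as $x$. Thus the image of $\pi_t(E_i)$ in
$\pi_t(E_{k-1})$ does not depend on $i\ge k$. It is zero for large $i$ by
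connectivity.
\end{demo}


\section*{4. Climbing the Goodwillie tower}

We now prove Corollary~4.5, which says that $\pi_n(X)$ splits off a much
smaller nilpotent quotient than the one used in Corollary~2.3.

\paragraph*{Calculus of functors.}
We recall some facts from \cite{G}. Our functors are reduced homotopy
functors preserving filtered homotopy colimits, and they are evaluated on
simply connected spaces. Natural maps are understood up to zigzags of natural
equivalences.

For such a functor $\Theta$, let $P_j\Theta$ be its $j$--excisive
approximation, and let $\Phi_s\Theta$ be the fibre of
$\Theta\to P_{s-1}\Theta$. The operation $P_j$ commutes with fibres, with
$\Omega^\infty$, and with smashing a spectrum-valued functor with a fixed
spectrum. There are fibre sequences
\begin{equation}\label{block}
\Phi_{2s}\Theta\to\Phi_s\Theta\to P_{2s-1}\Phi_s\Theta .
\end{equation}
The multilinearized $j$th cross-effect of $\Theta$ at
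$(\Sigma U_1,\dots,\Sigma U_j)$ has the form
$\Omega^\infty(\Theta^{(j)}\wedge U_1\wedge\dots\wedge U_j)$ for a spectrum
$\Theta^{(j)}$. The $j$th layer of the tower is
\begin{equation}\label{layer}
\Omega^\infty\bigl((\Sigma^{-j}\Theta^{(j)}\wedge Y^{\wedge j})_{h\Sigma_j}\bigr)
\end{equation}
for a suitable action of the symmetric group. If a natural map is
$((j+1)c-\mathrm{const})$--connected on $c$--connective spaces, then $P_j$
turns it into an equivalence. For the functor $G\simeq\Omega$, the
connectivity of $\Phi_sG(Y)$ tends to infinity with $s$.

For the relation between this tower and the lower central series, see
\cite{BD}. Using the Hilton--Milnor theorem to find derivatives, as below, is
a familiar device for the identity functor.

\subsection*{4.A. The layers of $G_w$}

\begin{claim}{4.1. Lemma.}
The spectrum $G_w^{(j)}$ is a wedge of $(j-1)!$ copies of
$T_{\lceil w/j\rceil}$, compatibly with change of $w$. The summands are
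indexed by the basic commutators $\omega$ containing each of $j$ letters
once. Their inclusions are induced by the homomorphisms
$$
\gamma_{\lceil w/j\rceil}F(U_1\wedge\dots\wedge U_j)\to
\gamma_wF(U_1\vee\dots\vee U_j)
$$
that extend the commutator maps $\omega$.
\end{claim}

\begin{demo}{Proof.}
Let $U_1,\dots,U_j$ be connected, and let $U$ be their wedge. For any basic
commutator $\omega$, of length $|\omega|$, let $U^\omega$ be the
corresponding smash product. By the Hilton--Milnor theorem (see \cite{C2}),
the ordered product of the commutator homomorphisms is an equivalence from
the weak product $\prod_\omega FU^\omega$ to $FU$. Its algebraic counterpart,
given by Lazard elimination, says that the free Lie ring on $\bigoplus A_i$
is additively the direct sum of the free Lie rings on the tensor products
$A^{\otimes\omega}$. By induction on $w$, it follows that the induced map
$$
\prod_\omega FU^\omega/\gamma_{\lceil w/|\omega|\rceil}FU^\omega\to
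FU/\gamma_wFU
$$
is bijective. Passing to fibres, we get a natural equivalence
$$
\prod_\omega\gamma_{\lceil w/|\omega|\rceil}FU^\omega\simeq\gamma_wFU .
$$
The cross-effect consists of the factors in which every letter occurs. Those
with a repeated letter disappear on multilinearization, by connectivity.
\end{demo}

\begin{claim}{4.2. Corollary.}
Let $Y$ be $(c+1)$--connective, $c\ge1$.

(a) If $T_{\lceil w/j\rceil}$ is $(l-jc)$--connective for all $j\ge s$, then
$\Phi_sG_w(Y)$ is $l$--connective. The same holds at any prime. In
particular, $\Phi_sG_w(Y)$ is $sc$--connective.

(b) For $i<w$, the group $\pi_i(G_w(Y))$ has finite exponent.
\end{claim}

\begin{demo}{Proof.}
The functor $G_v/G_{v+1}$ is the $v$th Lie power of the linear functor
$G/G_2$. So it is $v$--excisive, and so is its delooping. By induction over
central extensions, $G/G_w$ is $(w-1)$--excisive. Hence
$\Phi_jG_w\simeq\Phi_jG$ for $j\ge w$, and the tower of $G_w$ converges. In
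any finite range of dimensions, $\Phi_sG_w(Y)$ is thus built from finitely
many layers \eqref{layer} with $j\ge s$. Lemma~4.1 now gives (a). In (b),
only the layers with $j\le i<w$ matter, and for them $T_{\lceil w/j\rceil}$
has finite homotopy groups.
\end{demo}

\subsection*{4.B. A block of layers}

Each use of Lemma~3.3 costs a factor $p$ in the index of the lower central
series, so we cannot afford one use per layer. Instead, we treat the layers
$s,\dots,2s-1$ together. Such blocks are known to be infinite loop spaces
\cite{ADL}. What we need is their dependence on the index.

\begin{claim}{4.3. Lemma.}
For each $s\ge1$ and each simply connected $Y$, there is an $s$--connective
spectrum $B$ with equivalences at $p$
$$
P_{2s-1}\Phi_sG_{sp^k}(Y)\simeq\Omega^\infty(T_{p^k}\wedge B),\qquad k\ge0,
$$
compatible with change of $k$.
\end{claim}

\begin{demo}{Proof.}
Put $V=\Phi_sG_s$, regarded as a functor to simplicial sets. For $a=p^k$, put
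$\Psi_a=\gamma_aFV$. The map $V\to G_s$ extends to a homomorphism
$FV\to G_s$, which restricts to
$$
\Psi_a\to G_{sa}.
$$

If $Y$ is $(c+1)$--connective, then $V(Y)$ and $\Psi_a(Y)$ are
$sc$--connective. Hence $\Phi_s\Psi_a\simeq\Psi_a$. The fibre of the
linearization map $\Psi_a(Y)\to\Omega^\infty(T_a\wedge V(Y))$ is
$\Phi_2G_a(\Sigma V(Y))$, which is $2sc$--connective. Therefore
$$
P_{2s-1}\Psi_a\simeq\Omega^\infty(T_a\wedge P_{2s-1}\Sigma^\infty V),
\qquad
\Psi_a^{(j)}\simeq T_a\wedge V^{(j)}\quad(j<2s).
$$
Here we have used the case $a=1$, together with the Freudenthal theorem, to
identify the $j$th spectra of $\Sigma^\infty V$ and $V$. Put
$B=(P_{2s-1}\Sigma^\infty V)(Y)$. The spectrum $V^{(j)}$ is trivial for
$j<s$, and it is a wedge of sphere spectra for $j\ge s$. So $B$ is
$s$--connective.

It remains to show that $P_{2s-1}\Phi_s\Psi_a\to P_{2s-1}\Phi_sG_{sa}$ is an
equivalence at $p$. By \eqref{layer}, it suffices to check this for
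$\Psi_a^{(j)}\to G_{sa}^{(j)}$, where $s\le j<2s$.

Let $\omega$ be as in Lemma~4.1. The commutator map
$$
U_1\wedge\dots\wedge U_j\to G_s(\Sigma U_1\vee\dots\vee\Sigma U_j)
$$
factors naturally through the $j$th cross-effect, since its source is a point
as soon as some $U_i$ is. The functors $V$ and $G_s$ have the same $j$th
cross-effect because $j\ge s$. So the commutator map lifts naturally to $V$.
Apply $\gamma_aF$ to these lifts and multilinearize. We get maps
$$
\bigvee_\omega T_a\to\Psi_a^{(j)}\to G_{sa}^{(j)}\simeq
\bigvee_\omega T_{\lceil sa/j\rceil}.
$$
The first map is $T_a$ smashed with the equivalence of Lemma~4.1 for $w=s$.
By the same lemma for $w=sa$, the composite is the wedge of the canonical
maps $T_a\to T_{\lceil sa/j\rceil}$. Since $p^{k-1}<sa/j\le p^k$, these are
equivalences at $p$ by Lemma~3.1.
\end{demo}

\subsection*{4.C. Splitting off the homotopy group}

Put $e_p=\max_{i\ge0}(2\nu i-2^i)$, where $i$ is an integer, so that $e_2=4$
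and $e_3=16$. Define
$$
u_p(m)=p^{\lfloor(m+3+e_p)/\nu\rfloor},
$$
$$
v_p(m)=\max\{\,jp^k\mid j\ge1,\ k\ge0,\ j+(2p-3)k\le m\,\}.
$$

\begin{claim}{4.4. Proposition.}
Let $X$ be simply connected, and let $C$ be a finite complex of dimension at
most $m$ that is a suspension. If $r\ge\min(u_p(m),v_p(m))$, then
$[C,G_{r+1}(X)]\to[C,G(X)]$ is zero at $p$.
\end{claim}

\begin{demo}{Proof.}
Write $h(\Theta)=[C,\Theta(X)]\otimes\Z_{(p)}$. Our functors take values in
loop spaces, so these groups are abelian.

Suppose $r\ge v_p(m)$. Given $j$, let $k\ge0$ be least with $jp^k>r$. Then
$j+(2p-3)k>m$, and $T_{\lceil(r+1)/j\rceil}\simeq T_{p^k}$ at $p$. By
Lemma~3.2 and Corollary~4.2(a), $h(G_{r+1})=0$.

It remains to treat $r=u_p(m)$. Write $r=p^{\kappa-1}$ and put
$k_i=\kappa-2i$. The definition of $e_p$ gives
\begin{equation}\label{room}
m-2^i<\nu k_i-3 .
\end{equation}
Consider the integers $i\ge0$ with $2^i\le m$. For them, \eqref{room} implies
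$k_i\ge1$. Put $w_i=2^ip^{k_i-1}$, so that $w_0=r$.

Let $s=2^i$, let $B$ be as in Lemma~4.3, and let $DC$ be the
Spanier--Whitehead dual of $C$. The spectrum $B\wedge DC$ is
$(s-m)$--connective. By \eqref{room} and Lemmas 3.3 and 4.3,
\begin{equation}\label{zero}
h(P_{2s-1}\Phi_sG_{pw_i})\to h(P_{2s-1}\Phi_sG_{w_i})\quad\text{is zero.}
\end{equation}

Take $x\in h(G_{r+1})$, with image $\bar x\in h(G)$. We show by induction on
$i$ that $\bar x$ comes from $h(\Phi_{2^{i+1}}G_{w_i})$.

Let $i=0$. By Lemma~3.1, $h(P_1G_{pr})\to h(P_1G_{r+1})$ is an isomorphism.
So $x$ dies in $h(P_1G_r)$ by \eqref{zero}, and its image in $h(G_r)$ lifts
to $h(\Phi_2G_r)$.

Let $i>0$ and $s=2^i$. We have $w_{i-1}=2^{i-1}p^{k_i+1}\ge pw_i$. So, by the
induction hypothesis, $\bar x$ comes from an element of $h(\Phi_sG_{pw_i})$.
By \eqref{zero} and \eqref{block}, the image of that element in
$h(\Phi_sG_{w_i})$ lifts to $h(\Phi_{2s}G_{w_i})$.

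For the last $i$, we have $2^{i+1}>m$. Then $h(\Phi_{2^{i+1}}G_{w_i})=0$ by
Corollary~4.2(a), so $\bar x=0$.
\end{demo}

\begin{claim}{4.5. Corollary.}
Let $n\ge4$ and $r\ge m$. Suppose that $r\ge\min(u_p(m),v_p(m))$ for every
prime $p$ not invertible in $R$. Then $d_R(n)\le r$.
\end{claim}

\begin{demo}{Proof.}
Put $G=G(X)$, $H=G_{r+1}(X)$, and $N=G/H$. By Corollary~4.2(b), $\pi_m(H)$
and $\pi_{m-1}(H)$ have finite exponent. Proposition~4.4 for spheres gives
the exact sequence
$$
0\to\pi_m(G)\otimes R\to\pi_m(N)\otimes R\to\pi_{m-1}(H)\otimes R\to0 .
$$
The last group is the sum of the $p$--components of $\pi_{m-1}(H)$ over the
non-invertible primes. By Pr\"ufer's theorem, it is a direct sum of cyclic
groups of prime power order.

Let $y$ generate one of these summands, of order $p^e$. Extend $y$ to a map
$C\to H$, where $C=S^{m-1}\cup_{p^e}D^m$. Since $[C,G]$ is a $p$--group,
Proposition~4.4 shows that this map is null-homotopic in $G$. So it lifts to
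$\Omega N$. Restricting to $S^{m-1}$, we get a preimage of $y$ in $\pi_m(N)$
killed by $p^e$. Thus the sequence splits, and $q_R$ is the functional of
Proposition~2.2 followed by a homomorphism.
\end{demo}


\section*{5. Spheroids invisible in low degree}

Let $U'$ and $U$ be connected. Say that a map $\Sigma U'\to\Sigma U$ has
\textit{weight $\ge w$} if its adjoint $U'\to FU$ is homotopic to a map into
$\gamma_wFU$.

\subsection*{5.A. Making a sum formula homogeneous}

The next statement is an unstable counterpart of one half of the theorem of
\cite{P3}. Compare also the conjecture in \cite[\S\,1]{P5}.

\begin{claim}{5.1. Proposition.}
Let $U$ be a finite connected pointed simplicial set, $L$ a finite abelian
group, and $f\colon\pi_n(\Sigma U)\to L$ a function such that
$a\mapsto f([a])$ has degree at most $r$. If $\alpha\in\pi_n(\Sigma U)$ has
weight $\ge r+1$, then $f(\alpha)=f(0)$.
\end{claim}

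\begin{demo}{Proof.}
We may assume $r\ge1$. Let $e$ be the exponent of $L$.

\textit{Step 1: two families of words.}
Consider, in each dimension, the free associative $\Z/e$--algebra on the
simplices of $U$, with the basepoint set to 0, modulo the monomials of length
$>r$. The Magnus homomorphism $z\mapsto1+z$ maps $FU$ onto a simplicial group
$N$ of units of this algebra, and it kills $\gamma_{r+1}FU$. The groups $N_k$
are finite, so $JU\to N$ is surjective. The image of a word records, modulo
$e$, how often each word of length $\le r$ occurs in it as a subsequence.

Represent $\alpha$ by a simplicial map $b\colon K\to JU$, where $K$ is an
ordered triangulation of $S^m$. The composite $K\to N$ is null-homotopic and
$N$ is a Kan complex. So the composite extends to the full simplex on the
vertices of $K$. Lift this simplex to $JU$ and restrict to $K$. We get a
null-homotopic map $b'\colon K\to JU$ with the same image in $N$ as $b$.
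Hence, for each simplex $\sigma$ of $K$, the words $b(\sigma)$ and
$b'(\sigma)$ have the same subsequence counts modulo $e$ in lengths $\le r$.

If $\sigma\subset\tau$, then $b(\sigma)$ is obtained from $b(\tau)$ by taking
faces of the letters and deleting basepoints. We accordingly regard the
positions in $b(\sigma)$ as an ordered subset of the positions in $b(\tau)$.

\textit{Step 2: turning words into spheroids.}
Choose open sets $O_\sigma$ covering $K$ and a map $c\colon K\to K$ homotopic
to the identity, such that $c(O_\sigma)\subset\sigma$, and $O_\sigma$ meets
$O_\tau$ only if one of $\sigma$, $\tau$ contains the other. For example, in
the coordinates $t_\sigma$ of the barycentric subdivision, take
$O_\sigma=\{t_\sigma>1/(2n)\}$, and let $c$ have coordinates proportional to
$t_\sigma\prod_{\tau\subsetneq\sigma}\max(0,1-2nt_\tau)$.

For sufficiently small $\delta$, choose a finite partition of unity
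$(\phi_i)$ on $K$ with supports $V_i$ of diameter $<\delta$, and simplices
$\sigma_i$ such that $O_{\sigma_i}$ contains the $2r\delta$--neighbourhood of
$V_i$. For $x\in K$, put $S(x)=\{i\mid x\in V_i\}$. If $S$ is one of the sets
$S(x)$, the simplices $\sigma_i$, $i\in S$, are nested. Let $\sigma_S$ be the
smallest of them.

Let $H\subset(0,1)$ be a large finite set, and let $5\epsilon$ be the least
gap in $H\cup\{0,1\}$. A \textit{placement} $h$ of $b$ is a family of
strictly increasing functions $h_i$ from the positions in $b(\sigma_i)$ to
$H$. A \textit{sheet} is a triple $P=(S,z,(y_i)_{i\in S})$, where $S$ is one
of the sets $S(x)$, $z\colon\sigma_S\to U$ is a simplex other than the
basepoint, and $y_i\in H$. Its \textit{height} is
$y_P(x)=\sum_{i\in S}\phi_i(x)y_i$. The sheet is \textit{present} in $(b,h)$
if some position $l$ in $b(\sigma_S)$ carries the letter $z$ and has
$h_i(l)=y_i$ for all $i\in S$. Put $\xi_P=1$ in this case, and $\xi_P=0$
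otherwise.

Define $a=a_{b,h}\colon K\times I\to\Sigma U$ as follows. If a present sheet
$P$ has $S=S(x)$ and $|t-y_P(x)|\le\epsilon$, put
$$
a(x,t)=z(c(x))\wedge\frac{t-y_P(x)+\epsilon}{2\epsilon}.
$$
Send all other points to the basepoint. The present sheets with $S=S(x)$ have
heights at $x$ at least $5\epsilon$ apart, so this is unambiguous.

For $x'$ near $x$, we have $S(x')\subset S(x)$ and $c(x')\in\sigma_{S(x)}$.
The letters of $b(\sigma_{S(x')})$ that are deleted in $b(\sigma_{S(x)})$
send $c(x')$ to the basepoint. So the formula using the sheets with $S=S(x)$
remains valid in a neighbourhood of $x$, and $a$ is continuous. It is
constant near the two ends of $K\times I$. Collapsing these ends, we regard
$a$ as an $n$--spheroid. The loop $a(x,\cdot)$ runs through the letters of
$b(c(x))$ in order, so $[a]$ is the class of $b$ under James' equivalence.
The same construction applies to $b'$.

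\textit{Step 3: a polynomial in the $\xi_P$.}
Fix $(x,t)$. Among the sheets with $S=S(x)$ and $|t-y_P(x)|<2\epsilon$, at
most one is present. Knowing which one, if any, determines $a$ on a
neighbourhood of $(x,t)$. There are finitely many sheets, so this
neighbourhood can be chosen independently of $(b,h)$. The indicator of each
possibility is either some $\xi_P$ or $1-\sum\xi_P$.

Cover the sphere by finitely many such neighbourhoods and two polar caps on
which $a$ is constant. Applying the definition of degree to this cover, we
obtain
\begin{equation}\label{sheets}
f([a_{b,h}])=\sum_{s\le r}\ \sum_{P_1,\dots,P_s}
\xi_{P_1}\cdots\xi_{P_s}\,\theta(P_1,\dots,P_s).
\end{equation}
The coefficients $\theta(P_1,\dots,P_s)\in L$ are the same for all placements
of $b$ and of $b'$.

\textit{Step 4: Ramsey's theorem.}
The \textit{type} of a tuple $(P_1,\dots,P_s)$ consists of its sets $S_\mu$,
its letters $z_\mu$, and, for each $i$ separately, the order relations among
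the numbers $y_i$ occurring in it. The number of types with $s\le r$ is
bounded independently of $H$. A tuple of a given type is specified by one
subset of $H$, of prescribed size, for each $i$.

Apply the product Ramsey theorem \cite{GRS} to the colouring $\theta$, once
for each type. If $H$ is large enough, we get subsets $H_i\subset H$, of any
size fixed in advance, such that $\theta$ depends only on the type when all
$y_i$ lie in the respective $H_i$. Choose placements of $b$ and $b'$ with
$h_i$ taking values in $H_i$. By \eqref{sheets}, it suffices to show that the
numbers of present tuples of each type agree modulo $e$ for $b$ and $b'$.

\textit{Step 5: counting.}
Fix a type. We are counting tuples of positions $l_\mu$ in
$b(\sigma_{S_\mu})$ that carry the letters $z_\mu$ and satisfy prescribed
order relations in $b(\sigma_i)$ for $i\in S_\mu\cap S_{\mu'}$. Join $\mu$ to
$\mu'$ when $S_\mu$ meets $S_{\mu'}$. The count is a product over the
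components of this graph.

For one component, the union of the relevant $V_i$ has diameter
$<2r\delta$. So the corresponding sets $O_{\sigma_i}$ have a common point,
and the $\sigma_i$ are nested. Let $\tau$ be the largest of them. All the
positions in this component are positions in the single word $b(\tau)$, and
the conditions involve only their letters and their order in that word. The
factor is therefore an integer combination of subsequence counts of $b(\tau)$
in lengths $\le r$, with coefficients depending only on the type. By Step~1,
it is unchanged modulo $e$ when $b$ is replaced by $b'$.
\end{demo}

Weights multiply under composition, because a homomorphism
$FU'\to\gamma_wFU$ takes $\gamma_vFU'$ to $\gamma_{vw}FU$. Suspension does
not lower weights, in view of the natural map
$\Sigma\gamma_wFU\to\gamma_wF\Sigma U$.

\begin{claim}{5.2. Corollary.}
Let $p$ be a prime not invertible in $R$. Suppose that an element of
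$\pi_n(S^{w+1})$, $w\ge1$, is nonzero at $p$ and has weight $\ge v$. Then
$\deg q_R\ge wv$ for $X=S^2\vee S^2$.
\end{claim}

\begin{demo}{Proof.}
Compose the element with a basic Whitehead product $S^{w+1}\to X$ of length
$w$. This product has weight $\ge w$, and it is split injective on homotopy
groups by Hilton's theorem. The composite has weight $\ge wv$. For large $e$,
it is nonzero in the finite quotient $\pi_n(X)/p^e$ of $\pi_n(X)\otimes R$.
Apply Proposition~5.1 to the projection onto that quotient.
\end{demo}

\subsection*{5.B. Classes of large weight}

Let $Q$ be the mod $p$ Moore spectrum, with inclusion $\iota\colon S^0\to Q$
and projection $\rho\colon Q\to S^1$. We use two results of Adams
\cite[\S\,12]{A2}.

For odd $p$, there is a map $A\colon\Sigma^\nu Q\to Q$ such that
$\rho A^t\iota\ne0$ for all $t\ge1$.

For $p=2$, let $A\colon\Sigma^8Q\to Q$ be a map such that $\rho A\iota$ is
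the element of order 2 in the 7--stem, and let $\bar\eta$ extend $\eta$ over
$\Sigma Q$. Then $\bar\eta A^t\iota\eta^i\ne0$ for $t\ge0$ and $i=0,1,2$.

\begin{claim}{5.3. Lemma.}
In each of the following cases, $\pi_n(S^{w+1})$ contains an element that is
nonzero at $p$ and has weight $\ge v$:

(a) $p=2$, $w=2$, $3\le n\le6$, $v=2^{n-3}$;

(b) $p=2$, $w\ge5$, $n=w+1+8t+i$ with $t\ge0$ and $1\le i\le3$,
$v=2^{4t+i}$;

(c) $p$ odd, $w\ge\nu+2$, $n=w+\nu t$ with $t\ge1$, $v=p^t$;

(d) $p$ arbitrary, $w\ge2$, $n=w+\nu$, $v=p$.
\end{claim}

\begin{demo}{Proof.}
(a) The Hopf map has weight $\ge2$, since its adjoint is null-homotopic in
the abelianization. Take $\eta^{n-3}$.

(b) Work at 2. By Lemma~3.1, twice any map to $T_{2^k}$, $k\ge1$, lifts to
$T_{2^{k+1}}$. The generator $\sigma$ of the 7--stem lifts to $T_2$, so
$8\sigma$ lifts to $T_{16}$. By the last assertion of Lemma~3.3, any map to
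$T_{16}$ from a finite spectrum of dimension $\le8$ is killed by 2. So the
lift of $8\sigma$ extends to $\Sigma^7Q$, and the extension is again killed
by 2. This gives a map $\Sigma^8Q\to T_{16}\wedge Q$ whose projection $A$ to
$Q$ satisfies $\rho A\iota=8\sigma$.

Put $U=S^6\cup_2D^7$. By Corollary~4.2(a), the fibre
$\Phi_2G_{16}(\Sigma U)$ of
$$
\gamma_{16}FU\to\Omega^\infty(T_{16}\wedge U)
$$
is 15--connective: for $j=2$, use that $T_8$ is 3--connective, and for
$j\ge3$, that $6j\ge15$. Since $\dim\Sigma^8U=15$, the stable map $A$ is
realized by a map $\Sigma^9U\to\Sigma U$ of weight $\ge16$. The map
$\bar\eta\colon\Sigma U\to S^6$ has weight $\ge2$ because $H^5(U;\Z)=0$. Thus
$\bar\eta A^t\iota\eta^{i-1}$ is defined on $S^6$ and has weight
$\ge2^{4t+i}$. Suspend it to $S^{w+1}$.

(c) Since $(T_1/T_p)\wedge Q\simeq H\F_p$, the map $A$ lifts to
$T_p\wedge Q$. Put $c=\nu+1$ and $U=S^c\cup_pD^{c+1}$. The space
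$\Phi_2G_p(\Sigma U)$ is $2c$--connective, and $\dim\Sigma^\nu U=2c$. So $A$
is realized by a map $\Sigma^{\nu+1}U\to\Sigma U$ of weight $\ge p$. Then
$\rho A^t\iota$ is defined on $S^{\nu+3}$ and has weight $\ge p^t$. Suspend
it.

(d) For $a<p$, the $a$th Lie power is a natural summand of the $a$th tensor
power at $p$. Hence $FS^2/\gamma_pFS^2$ has no odd-dimensional homotopy at
$p$. So the element of order $p$ in $\pi_{2p-1}(FS^2)=\pi_{2p}(S^3)$ has
weight $\ge p$. It is stably nonzero; suspend it.
\end{demo}

\begin{demo}{\bf Proof of Theorem~1.1.}
Corollary~2.3 gives the bound $2^{n-2}$. For the other upper bound, we may
assume $n\ge4$. Put
$$
r=u_2(m)=2^{\lfloor n/2\rfloor+3}\ge2^{m/2+3}.
$$
We check the hypothesis of Corollary~4.5 at the odd primes. For $p\ge5$, the
inequalities $j\le2^{j/2+1}$ and $p\le2^{(2p-3)/2}$ give $v_p(m)\le r$. Since
$j\le3^{j/3}$ for integers $j$, we have $v_3(m)\le3^{m/3}$, which is at most
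$2^{m/2+3}$ for $m\le100$. For $m>100$, we have
$u_3(m)\le3^{(m+19)/4}\le2^{m/2+3}$. Thus $d_\Z(n)\le r$.

Clearly $d_\Z(2)\ge1$. For $3\le n\le6$, Corollary~5.2 and Lemma~5.3(a) give
$d_\Z(n)\ge2^{n-2}$. Every $n\ge7$ can be written as $w+1+8t+i$ with $t\ge0$
and $(w,i)$ one of
$$
(5,1),\ (5,2),\ (5,3),\ (6,3),\ (7,3),\ (8,3),\ (9,3),\ (10,3).
$$
In each case $w\,2^{(i-w-1)/2}\ge5/8$. By Corollary~5.2 and Lemma~5.3(b),
$$
d_\Z(n)\ge w\,2^{4t+i}=w\,2^{(i-w-1)/2}\cdot2^{n/2}\ge2^{n/2-1}.
$$
\end{demo}

\begin{demo}{\bf Proof of Theorem~1.2.}
By \cite[Claim~1.2]{P1}, a homotopy invariant functional of degree $\le n-2$
takes the same value on zero and on an iterated Whitehead product of $n-1$
classes. In $\pi_n(S^2\vee S^2)$, there is such a product of infinite order.
So $d_R(n)\ge n-1$ for every $R$. Corollaries 2.3 and 4.5 give
$d_\Q(n)\le n-1$.

(a) For $p=2$, we have $d_R(n)\le d_\Z(n)$, and the proof of the lower bound
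in Theorem~1.1 applies to $R$ unchanged. Let $p$ be odd.

For $n\ge2\nu+2$, write $n=w+\nu t$ with $\nu+2\le w<2\nu+2$. Corollary~5.2
and Lemma~5.3(c) give $d_R(n)\ge p^t\ge p^{n/\nu-3}$. For smaller $n$, this
lower bound is trivial.

For the upper bound, use Corollary~4.5. We have $u_p(m)=O(p^{n/\nu})$. Every
other non-invertible prime $\ell$ is at least $p+2$, so
$$
v_\ell(m)\le m\,\ell^{m/(2\ell-3)}\le m\,(p+2)^{m/(2p+1)}=O(p^{n/\nu}).
$$
The last estimate holds because $(1+2/p)^{2p-2}<p^3$. This is checked
directly for $p=3$; for $p\ge5$, the left side is less than $\exp(4)<125$.

(b) For $n\le3$, use Corollary~2.3. If $4\le n<2p$, then $v_\ell(m)=m$ for
all primes $\ell\ge p$, and Corollary~4.5 gives $d_R(n)\le n-1$. If
$n\ge2p$, then Corollary~5.2 and Lemma~5.3(d) give
$d_R(n)\ge p(n-2p+2)\ge n$.
\end{demo}


\end{document}
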